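\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Lap}{\Delta}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\tY}{\widetilde Y}
\newcommand{\diag}{\mathrm{diag}}

\title{On non-diffractive cones in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

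\begin{document}

\begin{abstract}
Galkowski and Wunsch conjectured that a cone fails to diffract high frequency waves only if its link is a spherical space form, and they proved this when the link is an analytic surface. We prove the conjecture for every smooth metric on a sphere whose dimension is divisible by four. On spheres of any dimension $n\geq 4$, we prove it for every smooth metric with no geodesic loop of length exactly $\pi$. The first result rests on an extension of the Wiedersehen theorem to conjugate points which need not be the first ones.
\end{abstract}

\maketitle

\section{Introduction}

Can a singular point be invisible to waves? For corners of a potential at fixed frequency, results in the negative begin with Bl{\aa}sten--P\"aiv\"arinta--Sylvester \cite{BPS}; see also Elschner--Hu \cite{EH}. Galkowski and Wunsch \cite{GW} raised the question at high frequency for the tip of a Riemannian cone. Quotients of Euclidean space by finite groups produce no diffracted wave, and they conjectured that there are no other such cones. (For the related problem of recovering a cone from the wave it diffracts, see \cite{BCLX}.)

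It is shown in \cite{GW} that the geodesics on an analytic non-diffractive link are all closed, and that the conjecture holds for analytic links of dimension two. The main difficulty in passing from the first statement to the second is that spheres carry many non-round metrics with closed geodesics. On $S^2$ these are excluded using the theorem of Gromoll--Grove \cite{GG} that their geodesics are simple, which has no known analogue in higher dimensions. Nor can one simply appeal to the spectrum: Tanno's theorem \cite{Ta} that it determines the round sphere stops at dimension six.

Here we settle the conjecture for all smooth metrics on spheres of dimension $4,8,12,\dots$. In the other dimensions $n\geq4$ we settle it for spheres under a hypothesis on geodesic loops. We assume no analyticity, symmetry, curvature bound or closeness to the round metric.

Throughout, $(Y,h)$ is a closed connected $\mc C^\infty$ Riemannian manifold of dimension $n\geq2$, and $\tY$ is its universal cover.

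\begin{definition}[\cite{GW}]
Let $C(Y)=[0,\infty)_x\times Y$ carry the metric $dx^2+x^2h$, and let $\Lap$ be its Friedrichs Laplacian. The cone is \emph{non-diffractive} if the singular support of the kernel of $e^{-it\sqrt\Lap}$ is the closure of the set of pairs of points joined by a geodesic of length $|t|$ which avoids the tip.
\end{definition}

Identify vectors with covectors, let $\Phi_t$ be the geodesic flow on $S^*Y$, and let $\gamma_v$ be the geodesic with initial velocity $v$. Put
$$
\nu=\sqrt{\Lap_Y+\tfrac{(n-1)^2}{4}},\qquad
\Sigma=\big\{(\gamma_v(\pi),\gamma_v(0))\colon v\in S^*Y\big\},
$$
and let $K$ be the Schwartz kernel of $e^{-i\pi\nu}$. By Cheeger--Taylor \cite{CT} and \cite[Corollary 2.3]{FW}, $K$ gives the amplitude of the diffracted wave up to a nonvanishing factor. Consequently, as observed in \cite[Sections 1--2]{GW}, a non-diffractive cone satisfies
\begin{equation}\label{support}
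\supp K\subset\Sigma .
\end{equation}
This is the only consequence of the definition that we use.

\begin{theorem}\label{t:main}
Let $n$ be divisible by $4$, and let $\tY$ be homeomorphic to $S^n$. If $C(Y)$ is non-diffractive, then $Y$ is isometric to the unit sphere or to its quotient $\RP^n$.
\end{theorem}

Thus in dimensions $d=5,9,13,\dots$, \emph{every cone metric on $\RR^d$ other than the Euclidean one diffracts.}

We call $Y$ a \emph{Zoll manifold} if its geodesics are periodic with the same minimal period; they may intersect themselves. We call $Y$ a \emph{Blaschke manifold} if its injectivity radius equals its diameter. We use two known theorems about a manifold $Y$ homeomorphic to $S^n$.
\begin{enumerate}
\item[(Z)] If $n\geq4$ and all geodesics on $Y$ are closed, then $Y$ is Zoll (Radeschi--Wilking \cite{RW}).
\item[(B)] If $Y$ is Blaschke, then it has constant curvature (the Wiedersehen theorem of Green, Berger, Kazdan, Weinstein and Yang; see \cite[Appendices D, E]{Be} and \cite{Ya}).
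\end{enumerate}
The main step toward Theorem~\ref{t:main} is the following geometric statement.

\begin{theorem}\label{t:conjugate}
Let $T>0$. Suppose that along every unit speed geodesic $\gamma$ of $Y$, the point $\gamma(T)$ is conjugate to $\gamma(0)$ with multiplicity at least two. Then $\Phi_{2T}=\Id$. If moreover $Y$ is Zoll and $\Phi_T\neq\Id$, then $Y$ is Blaschke.

In particular, if $Y$ is homeomorphic to $S^n$, $n\geq4$, then either $\Phi_T=\Id$ or $Y$ is round.
\end{theorem}

The closest earlier results are the theorem of Allamigeon and Warner \cite[Chapter 5]{Be} and the work of Shankar--Spatzier--Wilking \cite{SSW} on spherical rank. Both concern the \emph{first} conjugate point. In Theorem~\ref{t:conjugate} there may be any number of conjugate points before time $T$, and both their number and the multiplicity at time $T$ may depend on the geodesic.

A different argument works without any restriction on $n$ modulo $4$. A \emph{geodesic loop} at $y$ is a nonconstant geodesic segment from $y$ to $y$, possibly with a corner there.

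\begin{theorem}\label{t:loops}
Let $Y$ be homeomorphic to $S^n$, $n\geq4$, and let $C(Y)$ be non-diffractive. Then $Y$ is isometric to the unit sphere, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ has no geodesic loop of length exactly $\pi$;
\item[(b)] at some point of $Y$ there is no geodesic loop of length at most $\pi$;
\item[(c)] $n\not\equiv1\bmod4$, and at some point of $Y$ no geodesic loop has a corner.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:general}
The topological hypothesis enters Theorem~\ref{t:main} only through (Z) and (B). For any non-diffractive link with $4\mid n$, the proof shows that if $\tY$ is Zoll then it is Blaschke, and that if it is a rank one symmetric space then it is the unit sphere. The recent preprint \cite{OA} asserts that every Blaschke manifold is a rank one symmetric space. Granting this, the whole conjecture of \cite{GW} for $4\mid n$ follows from Berger's conjecture that simply connected manifolds with all geodesics closed are Zoll. None of our three theorems depends on \cite{OA}.
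\end{remark}

\begin{remark}
We do not prove the conjecture in full. For $4\nmid n$ we do not treat links other than spheres, and we leave two possibilities open on spheres. One is a Zoll metric having geodesic loops with corners at every point. The other is a metric with $\Phi_\pi=\Id$ in a dimension $n\equiv1\bmod4$.
\end{remark}

Cohomology has $\ZZ_2$ coefficients throughout.

\section{Proof of Theorem~\ref{t:conjugate}}\label{s:conjugate}

We first study an arbitrary compact Legendrian submanifold $L\subset S^*Y$. The \emph{rank} of $\rho\in L$ is the rank at $\rho$ of the projection $\pi_Y\colon L\to Y$. If the rank equals $s$ throughout a neighborhood of $\rho$, then a smaller neighborhood projects submersively onto an $s$-dimensional submanifold $F$. Being Legendrian, $L$ then coincides near $\rho$ with the unit conormal bundle $SN^*F$.

The next three lemmas replace the subanalytic stratification used in \cite{GW}. The idea of following a family of geodesics with common endpoints until the multiplicity changes also appears in \cite{SSW}.

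\begin{lemma}\label{l:generic}
Let $r$ be the maximal rank on $L$. A dense subset of the points $\rho$ of rank $r$ has the following property. There are a neighborhood $V$ of $\pi_Y(\rho)$ and a connected $r$-dimensional submanifold $F$, closed in $V$, such that $L\cap S^*V$ is a union of components of $SN^*F$.
\end{lemma}

\begin{proof}
Near a point $\rho$ of rank $r$ we have $L=SN^*F_0$. Choose coordinates $(x',x'')\in\RR^r\times\RR^{n-r}$ with $F_0=\{x''=0\}$. By Sard's theorem we may move $\rho$ slightly so that its $x'$-coordinate is a regular value of $x'\circ\pi_Y$ on the part of $L$ over the chart. Every point of $L$ over $\pi_Y(\rho)$ then has rank $r$. By compactness, the part of $L$ over a small neighborhood of $\pi_Y(\rho)$ lies in the conormal bundles of finitely many graphs $\{x''=g_k(x')\}$.

The boundaries of the closed sets $\{g_k=0\}$ are nowhere dense. After moving $\rho$ once more, each $g_k$ is therefore locally either identically zero or nowhere zero. For small $V$, the set $L\cap S^*V$ now lies in $SN^*(F_0\cap V)$. It is closed there, and it is open because the dimensions agree.
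\end{proof}

Let $G_s\subset L$ be the closure of the set of points of rank greater than $s$. Suppose that $s\leq n-2$ and that $\rho\in L\setminus G_s$ has rank $s$. The rank is then constant near $\rho$, so $L=SN^*F$ there. Put $p=\pi_Y(\rho)$ and $\mc S(\rho)=SN^*_pF$. This is a connected sphere, determined by $T_\rho L$. Let $A(\rho)$ be the component of $\rho$ in $\mc S(\rho)\setminus G_s$. Then
\begin{equation}\label{alternative}
A(\rho)=\mc S(\rho)\qquad\text{or}\qquad\overline{A(\rho)}\cap G_s\neq\emptyset .
\end{equation}

\begin{lemma}\label{l:leaf}
The set $\overline{A(\rho)}$ lies in $L$, and at each of its points $L$ and $SN^*F$ have the same tangent space. In particular all these points have rank $s$.
\end{lemma}

\begin{proof}
Consider the points of $A(\rho)$ near which $L$ coincides with $SN^*F$. They form a nonempty open subset. Let $\rho'\in A(\rho)$ be a limit of such points. Then $\rho'\in L$, and the two tangent spaces agree at $\rho'$, so $\rho'$ has rank $s$. As $\rho'\notin G_s$, we have $L=SN^*F'$ in a neighborhood of $\rho'$. This neighborhood contains a point over $p$ near which $L=SN^*F$ as well, so $F$ and $F'$ have the same germ at $p$. Our subset is thus closed, and equals $A(\rho)$. The lemma follows by continuity.
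\end{proof}

We write $-L$ for the image of $L$ under negation in the fibers.

\begin{lemma}\label{l:symmetric}
If every point of $L$ of rank $n-1$ lies in $-L$, then $L=-L$.
\end{lemma}

\begin{proof}
We use downward induction on the rank. Let $s\leq n-2$, and suppose that all points of rank greater than $s$ lie in $-L$. These points form an open subset of $L$. Hence $L$ and $-L$ coincide near any point at which either has rank greater than $s$, and they have the same set $G_s$. It remains to show that a point $\rho\in L\setminus G_s$ of rank $s$ lies in $-L$.

If $A(\rho)=\mc S(\rho)$, then $-\rho\in L$ by Lemma~\ref{l:leaf}. Otherwise choose $\rho_1\in\overline{A(\rho)}\cap G_s$. Both $L$ and $-L$ contain $\rho_1$, and by continuity they have the same tangent space there. By Lemma~\ref{l:leaf} it is the tangent space of $SN^*F$. Take coordinates with $p=0$ and $F=\{x''=0\}$. Near $\rho_1$, the Lagrangian cones over $\pm L$ are graphs
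$$
\xi'=\partial_{x'}H_\pm(x',\xi''),\qquad x''=-\partial_{\xi''}H_\pm(x',\xi'')
$$
over a product of balls, where $H_\pm$ is homogeneous of degree one in $\xi''$. The rank at a point of either graph is $s+\rank\partial^2_{\xi''}H_\pm$. So $H_+=H_-$ near any point where one of these two Hessians is nonzero. It follows that $\partial_{\xi''}^2(H_+-H_-)$ vanishes everywhere, whence
$$
H_+-H_-=g(x')\cdot\xi''.
$$
Since $\rho_1$ is a limit of points of rank greater than $s$, the origin lies in the closure of the interior of $\{g=0\}$. Thus $g$ vanishes to infinite order at $x'=0$.

Now take $\rho'\in A(\rho)$ close to $\rho_1$. It has $x'=0$, so $\rho'\in-L$ and $T_{\rho'}(-L)=T_{\rho'}L$. As a point of $-L$, it therefore has rank $s$, lies outside $G_s$, and determines the sphere $\mc S(\rho)$ and the component $A(\rho)$. Lemma~\ref{l:leaf}, applied to $-L$, gives $\rho\in A(\rho)\subset-L$.
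\end{proof}

We apply this to the Legendrian spheres
$$
L_y=\Phi_T(S^*_yY).
$$
Let $\nul(v)$ be the multiplicity of $\gamma_v(T)$ as a conjugate point of $\gamma_v(0)$, and let $\ind(v)$ be the number of conjugate points in $(0,T)$. Conjugate points are always counted with multiplicity. The point $\Phi_T(v)\in L_y$ has rank $n-1-\nul(v)$. We also have
\begin{equation}\label{periodic}
L_y=-L_y\ \text{ for all }y\quad\Longrightarrow\quad\Phi_{2T}=\Id .
\end{equation}
Indeed, if $v\in S_y^*Y$ then $\Phi_T(v)=-\Phi_T(w)=\Phi_{-T}(-w)$ for some $w\in S^*_yY$, so $\gamma_v(2T)=\gamma_v(0)$. Replacing $v$ by $\Phi_t(v)$ gives $\gamma_v(t+2T)=\gamma_v(t)$.

Under the hypothesis of Theorem~\ref{t:conjugate} there are no points of rank $n-1$. So Lemma~\ref{l:symmetric} and \eqref{periodic} prove its first assertion.

For the second assertion we need some standard Morse theory (see \cite[Chapter 7]{Be}, \cite{Hi}). Let $Y$ be any Zoll manifold with $n\geq3$ and minimal period $2\ell$. The index of a geodesic segment is lower semicontinuous, and it is constant in any connected family with constant nullity. Hence the number $\lambda$ of conjugate points in $(0,2\ell)$ is the same for all geodesics. Let $\mc L$ be the manifold of $H^1$ loops $\RR/\ZZ\to Y$, with energy $E(\gamma)=\int|\dot\gamma|^2$. Put $\mc L_1=\{E\leq4\ell^2\}$, and let $\mc C\cong S^*Y$ be the set of closed geodesics of length $2\ell$.

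\begin{lemma}\label{l:morse}
The set $\mc C$ is a nondegenerate critical manifold of index $\lambda$, and $H^q(\mc L,\mc L_1)=0$ for $q\leq\lambda+1$. The space of paths between any two points of $Y$ is $(\lambda-1)$-connected. If $Y$ is homeomorphic to $S^n$, then $\lambda=n-1$.
\end{lemma}

\begin{proof}
The nonconstant critical points are the $j$-fold iterates of elements of $\mc C$. The periodic Jacobi fields are spanned by $\dot\gamma$ and all the normal Jacobi fields, so these critical manifolds are nondegenerate. Every periodic vector field is the sum of a periodic Jacobi field and a field vanishing at time zero. The index of the $j$-th iterate thus equals its index with fixed endpoints, namely $j\lambda+(j-1)(n-1)$. For $j\geq2$ this is at least $\lambda+2$.

This proves the first sentence. It also shows that $(\mc L,Y)$ is $(\lambda-1)$-connected and that $H^\lambda(\mc L,Y)\neq0$. The constant loops are a section of the evaluation fibration $\mc L\to Y$, so the pair $(\mc L,Y)$ has the same connectivity as the based loop space. The remaining assertions follow.
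\end{proof}

Now suppose that $Y$ satisfies all the hypotheses of Theorem~\ref{t:conjugate}; these force $n\geq3$. Then $T$ is an odd multiple of $\ell$, so $\Phi_T=\Phi_\ell$ and we may assume that $T=\ell$. Jacobi fields normal to $\gamma_v$ are $2\ell$-periodic. Therefore
\begin{equation}\label{indexsum}
\Phi_\ell(-v)=-\Phi_\ell(v),\qquad \ind(v)+\nul(v)+\ind(-v)=\lambda .
\end{equation}
Fix $y\in Y$ and set
$$
k=\min_{v\in S_y^*Y}\nul(v)\geq2,\qquad \mu=\tfrac12(\lambda-k).
$$

\begin{lemma}\label{l:index}
For all $v\in S^*_yY$ we have $\ind(v)\leq\mu$, with equality if $\nul(v)=k$.
\end{lemma}

\begin{proof}
Regard $\ind$ and $\nul$ as functions on $L_y$. The maximal rank is $r=n-1-k$, and $G_r=\emptyset$. Suppose that the inequality holds on $G_s$ for some $s\leq r$, and let $\rho\notin G_s$ have rank $s$. By Lemma~\ref{l:leaf}, the nullity and hence the index are constant on $\overline{A(\rho)}$. If this set meets $G_s$, the inequality holds at $\rho$. If not, it contains $-\rho$ by \eqref{alternative}, and then \eqref{indexsum} gives
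$$
\ind(\rho)=\tfrac12(\lambda-\nul(\rho))\leq\mu .
$$
For $s=r$ only the second case occurs, which proves the assertion on equality. By lower semicontinuity the inequality extends to $G_{s-1}$. The induction ends with $G_{-1}=L_y$.
\end{proof}

The next lemma is the heart of the proof. We form loops by following one path and returning along another, and exploit the symmetry which exchanges the two paths, as in Steenrod's construction of the squaring operations. Reversal of loops plays an essential role in \cite{Hi} and \cite{RW} as well.

\begin{lemma}\label{l:zero}
We have $\mu=0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\geq1$, and put $p=k+\mu=\lambda-\mu<\lambda$.

\smallskip\noindent\textsc{Step 1: A cycle of short paths.}
By Lemma~\ref{l:generic} there is $x\in Y$ over a neighborhood of which $L_y=SN^*F$, with $F$ of codimension $k+1$. Let $\Omega$ be the manifold of $H^1$ paths $[0,1]\to Y$ from $y$ to $x$. The geodesics of length $\ell$ in $\Omega$ form a sphere $N\cong SN_x^*F=S^k$. They have nullity $k$, so $N$ is a nondegenerate critical manifold of $E$, and its index is $\mu$ by Lemma~\ref{l:index}. We label its points by their initial directions $v$. By \eqref{indexsum}, $v\mapsto-v$ is the antipodal map of $N$.

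Let $D\subset\Omega$ be a small closed negative disc bundle over $N$. It is a compact $p$-manifold with boundary, and $E<\ell^2$ on $D\setminus N$. The critical value $\ell^2$ is isolated, so there is a regular value $e<\ell^2$ with $\partial D\subset\Omega^e=\{E\leq e\}$. Every geodesic in $\Omega^e$ is a proper initial segment of a geodesic of length $\ell$ from $y$. By Lemma~\ref{l:index}, the sum of its index and nullity is at most $\mu$. Pass to broken geodesics and perturb $E$ slightly to a Morse function, as in \cite[Sections 16, 22]{Mi}. All critical points then have index at most $\mu$. So there is a homotopy equivalence $X_0\to\Omega^e$, where $X_0$ is a finite cell complex of dimension at most $\mu$.

Up to homotopy, the inclusion $\partial D\to\Omega^e$ factors through a cellular map $\partial D\to X_0$. Let $X$ be the union of $D$ with the mapping cylinder of this map. We obtain a finite complex $X$ of dimension $p$ and a map $g\colon X\to\Omega$ such that
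\begin{itemize}
\item $X\setminus X_0$ is a $p$-manifold without boundary, and $\dim X_0\leq p-k\leq p-2$;
\item $g$ is the inclusion on $D$, and $E\circ g<\ell^2$ off $N$.
\end{itemize}
Since $p<\lambda$, Lemma~\ref{l:morse} shows that $g$ is null-homotopic.

\smallskip\noindent\textsc{Step 2: An equivariant class.}
Let $G=\ZZ_2$ act on $\mc L$ by reversing loops. Write $H_G^*$ for Borel cohomology, and let $a$ generate $H^1_G(\mathrm{pt})$. The fixed set $\mc R\subset\mc L$ consists of the loops which follow a path and then retrace it. It is disjoint from $\mc C$. Shortening the path retracts both $\mc R$ and $\mc R_1=\mc R\cap\mc L_1$ by deformation onto the constant loops. By Lemma~\ref{l:morse} and the spectral sequence of the Borel construction, $H_G^q(\mc L,\mc L_1)=0$ for $q\leq\lambda+1$. Hence restriction is an isomorphism
\begin{equation}\label{restriction}
H_G^\lambda(\mc L,\mc R)\longrightarrow H_G^\lambda(\mc L_1,\mc R_1).
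\end{equation}

Let $\mc N$ be the negative bundle of $\mc C$, of rank $\lambda$. The projection of a small invariant tubular neighborhood of $\mc C$ onto $\mc N$ sends points of $\mc L_1\setminus\mc C$ to nonzero vectors. By excision, the Thom class of $\mc N$ pulls back to a class
$$
U\in H_G^\lambda(\mc L_1,\mc L_1\setminus\mc C).
$$
Let $\overline U$ be its image in $H^\lambda_G(\mc L_1,\mc R_1)$.

Define $m\colon X\times X\to\mc L$ by letting $m(\xi,\eta)$ be the path $g(\xi)$ followed by the reverse of $g(\eta)$. It is equivariant when $G$ exchanges the factors, and
$$
E(m(\xi,\eta))=2E(g(\xi))+2E(g(\eta))\leq4\ell^2 .
$$
Thus $m$ maps $(X\times X,\diag)$ to $(\mc L_1,\mc R_1)$. A null-homotopy of $g$ deforms $m$, through equivariant maps $(X\times X,\diag)\to(\mc L,\mc R)$, to a map with image in $\mc R$. In view of \eqref{restriction},
\begin{equation}\label{vanishing}
m^*\overline U=0\quad\text{in }H_G^\lambda(X\times X,\diag).
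\end{equation}

\smallskip\noindent\textsc{Step 3: A local computation.}
The preimage of $\mc C$ under $m$ is
$$
N'=\{(v,-v)\colon v\in N\},
$$
a submanifold of $D\times D$ of codimension $2p-k=\lambda$. We claim that $dm$, followed by projection to $\mc N$, maps each normal space of $N'$ isomorphically onto a fiber of $\mc N$.

Let $W=(W_1,W_2)$ be tangent to $D\times D$ at a point of $N'$, and suppose that $dm(W)$ has no component in $\mc N$. As $E\circ m$ is maximal on $N'$, the Hessian of $E$ is nonpositive on $dm(W)$. So $dm(W)$ lies in the null space of the Hessian, and is a smooth periodic Jacobi field. Its halves $W_1,W_2$ are then Jacobi fields vanishing at both ends, and hence tangent to $N$. Smoothness at the base point $y$ says that their initial covariant derivatives are opposite. This means that $W$ is tangent to $N'$, and the claim follows.

Therefore $m^*U$ is the equivariant Thom class of $N'$ in $X\times X$. Now $G$ acts freely off the diagonal, so
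$$
H_G^*(X\times X,\diag)=H_c^*(Q),\qquad Q=(X\times X\setminus\diag)/G .
$$
Let $Q^\circ\subset Q$ be the set of pairs with neither point in $X_0$. It is an open $2p$-manifold containing $N'/G=\RP^k$. Since $a^k$ generates $H^k(\RP^k)$, the class $a^k\,m^*\overline U$ is the image in $H_c^{2p}(Q)$ of the class of a point in $H_c^{2p}(Q^\circ)$. The complement $Q\setminus Q^\circ$ has dimension at most $2p-2$, so $H_c^{2p}(Q^\circ)\to H_c^{2p}(Q)$ is injective. (This is where we need $k\geq2$.) Hence $a^k\,m^*\overline U\neq0$, contradicting \eqref{vanishing}.
\end{proof}

As $y$ was arbitrary, we now know that $\ind(v)=0$ for every $v$. Geodesic segments shorter than $\ell$ thus have index and nullity zero, while those longer than $\ell$ have index at least two.

Suppose that $\exp_y$ were not injective on the open ball of radius $\ell$. It is a local diffeomorphism there, so an open set of points $x$ would be joined to $y$ by two geodesics shorter than $\ell$. Choose such an $x$ which is not conjugate to $y$ along any geodesic. The space of paths from $y$ to $x$ then has the homotopy type of a complex with at least two $0$-cells and no $1$-cells. But it is connected, by Lemma~\ref{l:morse} and the inequality $\lambda\geq2$. So the injectivity radius is at least $\ell$. The diameter is at most $\ell$, because all geodesics close at length $2\ell$. Thus $Y$ is Blaschke.

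The assertion about spheres follows from (Z) and (B).\qed

\section{Proof of Theorem~\ref{t:main}}

From now on $C(Y)$ is non-diffractive and $T=\pi$. The three lemmas of this section hold in every dimension $n\geq2$.

The operator $e^{-i\pi\nu}$ is a classical elliptic Fourier integral operator of order zero associated to $\Phi_\pi$ \cite[Section 1]{DG}. Hence
$$
u_y=e^{-i\pi\nu}\delta_y=K(\cdot,y)
$$
is a classical Lagrangian distribution associated to the cone over $L_y$. Its principal symbol vanishes nowhere, and its order is $n/4$, like that of $\delta_y$. By \eqref{support}, it is supported in $\pi_Y(L_y)$.

We begin with a refinement of the comparison of orders in \cite[Section 3]{GW}.

\begin{lemma}\label{l:symbol}
We have $\Phi_{2\pi}=\Id$. For each $y$, the maximal rank $r$ on $L_y$ is even, and it is divisible by $4$ unless $r=n-1$.
\end{lemma}

\begin{proof}
Take $V$ and $F$ as in Lemma~\ref{l:generic}, with coordinates in which $F=\{x''=0\}$. In $V$, the distribution $u_y$ is conormal to $F$ and supported in $F$. By \cite[Theorem 18.2.8]{Ho}, its Fourier transform in $x''\in\RR^{n-r}$ is a classical symbol of order
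$$
\frac n4+\frac{n-2(n-r)}{4}=\frac r2 ,
$$
whose principal part is nonzero exactly in the directions belonging to $L_y$. Because of the support condition, this Fourier transform is a polynomial in $\xi''$. Its principal part is thus a homogeneous polynomial of degree $r/2$.

It follows that $r$ is even, and that $L_y\cap S^*V$ is invariant under negation. By density, all points of $L_y$ of rank $r$ lie in $-L_y$. So Lemma~\ref{l:symmetric} and \eqref{periodic} give $\Phi_{2\pi}=\Id$. If $n-r\geq2$, the polynomial has no zero on the connected set $\RR^{n-r}\setminus0$.

To draw a conclusion about its degree, we need to know that its argument is constant. The subprincipal symbol of $\nu$ vanishes. So the principal symbol of $u_y$ is obtained by transporting a positive half-density on $T_y^*Y\setminus0$ along the flow, and multiplying by a locally constant section of the Maslov bundle \cite[Section 6]{DG}. Our polynomial is therefore a constant multiple of a positive function on $\RR^{n-r}\setminus 0$. Comparing its values at $\pm\xi''$ shows that $r/2$ is even.
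\end{proof}

\begin{lemma}\label{l:maslov}
Suppose that $\pi$ is a period of all geodesics on $\tY$. Then $n$ is odd. If in addition $\tY$ is Zoll and homeomorphic to $S^n$, then $n\equiv1\bmod4$.
\end{lemma}

\begin{proof}
In this case $e^{-i\pi\nu}$ is a pseudodifferential operator of order zero whose kernel is supported on the diagonal. It is thus multiplication by a function. Applying it to the constant $1$, we find that $e^{-i\pi\nu}=e^{-i\pi(n-1)/2}\Id$. So the spectrum of $\nu$ lies in $\frac{n-1}2+2\ZZ$.

On the other hand, when $\Phi_\pi=\Id$ the eigenvalues of $\nu$ cluster asymptotically at the points of $\frac\alpha2+2\ZZ$. Here the Maslov index $\alpha$ is the number of conjugate points in $(0,\pi]$; see \cite[Section 3]{DG} and \cite{CdV}. Hence
$$
\alpha\equiv n-1\bmod 4 .
$$
Along a geodesic $\gamma$ of the oriented manifold $\tY$, choose a basis $J_1,\dots,J_{n-1}$ of the normal Jacobi fields vanishing at time zero. The function $\det(\dot\gamma,J_1,\dots,J_{n-1})$ is $\pi$-periodic, and its order of vanishing at a conjugate point is the multiplicity. So $\alpha$ is even and $n$ is odd.

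If $\tY$ is a Zoll sphere, Lemma~\ref{l:morse} shows that each minimal period contributes $\lambda+n-1=2(n-1)$ to $\alpha$. As $n$ is odd, $4$ then divides $\alpha$.
\end{proof}

The last lemma disposes of symmetric spaces, including round spheres of the wrong size.

\begin{lemma}\label{l:cross}
Suppose that $\tY$ is a compact rank one symmetric space whose geodesics have minimal period $2\pi/j$, with $j$ an integer. Then $\tY$ is the unit sphere.
\end{lemma}

\begin{proof}
Let $\lambda$ be $n-1$, $1$, $3$ or $7$, according as $\tY$ is a sphere or a complex, quaternionic or Cayley projective space. Put
$$
c=\tfrac12(n-1),\qquad c'=\tfrac14j(n+\lambda-1),\qquad B=\sqrt{\Lap_Y+c'^2}.
$$
The eigenvalues of the Laplacian on $\tY$ are $(jq+c')^2-c'^2$ for $q=0,1,\dots$ (see \cite[Chapter 8]{Be}). So $J=e^{-i\pi(B-c')}$ is a real function of $\Lap_Y$, and has a real kernel. The imaginary part of $e^{i\pi c'}u_y$ is thus
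$$
u'=-J\sin\big(\pi(\nu-B)\big)\delta_y ,
$$
and it is supported in $\pi_Y(L_y)$.

Now $\nu-B=(c^2-c'^2)(\nu+B)^{-1}$. If $c\neq c'$, the principal symbol of $u'$ is that of $u_y$ multiplied by a nonzero constant times $|\xi|^{-1}$. As in the proof of Lemma~\ref{l:symbol}, both symbols are nonzero homogeneous polynomials in $\xi''$. Their degrees differ by one, so their ratio is odd, whereas $|\xi|^{-1}$ is even. Hence $c=c'$, that is, $j(n+\lambda-1)=2(n-1)$. Since $\lambda>0$, this forces $j=1$ and $\lambda=n-1$.
\end{proof}

Now let $n$ be divisible by $4$. By Lemma~\ref{l:symbol}, the maximal rank on each $L_y$ is even, hence different from $n-1$, hence at most $n-4$. So along every geodesic of $Y$, and therefore of $\tY$, there is a conjugate point of multiplicity at least three at time $\pi$.

The manifold $\tY$ is compact. (In the setting of Remark~\ref{r:general} this holds because $\Phi_{2\pi}=\Id$ on $Y$; see \cite[Theorem 7.37]{Be}.) By Theorem~\ref{t:conjugate}, its geodesics are $2\pi$-periodic, so it is Zoll by (Z). By Lemma~\ref{l:maslov}, they are not $\pi$-periodic. Theorem~\ref{t:conjugate} now shows that $\tY$ is Blaschke. It is then round by (B), and it is the unit sphere by Lemma~\ref{l:cross}. In even dimensions the only manifolds covered by the unit sphere are itself and $\RP^n$.\qed

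\section{Proof of Theorem~\ref{t:loops}}

Our plan is to minimize the distance function over $\Sigma$. The minimum may occur at a singular point of $\Sigma$, such as a cusp, and we must still extract a geodesic from it. A theorem of H\"ormander and Kashiwara places every exterior conormal to the support of a distribution in its \emph{analytic} wavefront set \cite[Theorem 8.5.6]{Ho}. This is false in general for the $\mc C^\infty$ wavefront set, but we show that it holds at singular points of an elliptic Lagrangian distribution.

\begin{lemma}\label{l:exterior}
Let $\Lambda=-\Lambda$ be a closed conic Lagrangian submanifold of $T^*M\setminus0$. Let $u$ be a classical Lagrangian distribution associated to $\Lambda$, whose principal symbol vanishes nowhere. Let $p$ lie in the projection of $\Lambda$, and let $\phi$ be a real function, smooth near $p$, with $d\phi(p)\neq0$. If $\phi|_{\supp u}$ has a local minimum at $p$, then $d\phi(p)\in\Lambda$.
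\end{lemma}

\begin{proof}
Suppose not. Take coordinates $(t,z)$ centered at $p$ with $t=\phi-\phi(p)$, and dual coordinates $(\tau,\zeta)$. Over a neighborhood of the origin we have $t\geq0$ on $\supp u$, and $|\tau|\leq C|\zeta|$ on $\Lambda$. Fix $\zeta_0$ such that the compact set
$$
A=\{\tau\colon(0,0,\tau,\zeta_0)\in\Lambda\}
$$
is nonempty. After adding a multiple of $t$ to $z$, we may assume that $A\subset(0,\infty)$. Since $\Lambda$ is the wavefront set of $u$, we have $t\geq0$ on $\Lambda$ near the origin. Consequently
\begin{equation}\label{dt}
dt=0\ \text{ on }T\Lambda\ \text{ at all points over the origin.}
\end{equation}

Let $\chi$ be a cutoff with small support, equal to $1$ near the origin. For $\omega\geq1$ put
$$
w(\tau,\omega)=\big\langle\chi u,\ e^{-i\omega(\tau t+\zeta_0\cdot z)-\omega|z|^2/2}\big\rangle .
$$
For $|\tau|$ larger than a fixed constant, this is $O((\omega|\tau|)^{-\infty})$. So for fixed $\omega$ it is the Fourier transform, evaluated at $\omega\tau$, of a smooth compactly supported function of $t$. That function vanishes for $t<0$, so all its derivatives vanish at $t=0$. Therefore
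\begin{equation}\label{moments}
\int P(\tau)\,w(\tau,\omega)\,d\tau=0\quad\text{for every polynomial }P.
\end{equation}
Moreover, $w=O(\omega^{-\infty})$ for $\tau$ outside any given neighborhood of $A$, once $\supp\chi$ is small enough.

Next we find the behavior of $w$ near a point $\tau_1\in A$. Parametrize $\Lambda$ near $(0,0,\tau_1,\zeta_0)$ by a nondegenerate phase function $\varphi(t,z,\theta)$. Up to a negligible error and a power of $\omega$, the function $w$ is an oscillatory integral in $(t,z,\theta)$ with large parameter $\omega$ and phase
$$
\Psi=\varphi(t,z,\theta)-\tau t-\zeta_0\cdot z+\tfrac i2|z|^2 .
$$
Its real critical points correspond to the points $(t,0,\tau,\zeta_0)\in\Lambda$, and at these $\Psi=-\tau t$ and $\partial_\tau\Psi=-t$.

The critical point at $\tau=\tau_1$, $t=0$ is nondegenerate. Indeed, a vector in the kernel of the Hessian corresponds to a complex tangent vector $(\dot t,\dot z,\dot\tau,\dot\zeta)$ of $\Lambda$ with $\dot\tau=0$ and $\dot\zeta=-i\dot z$. Its symplectic pairing with its complex conjugate is $\pm2i|\dot z|^2$, and this vanishes because $\Lambda$ is a real Lagrangian. So $\dot z=\dot\zeta=0$, while $\dot t=0$ by \eqref{dt}.

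We may thus apply stationary phase with a complex phase function (Melin--Sj\"ostrand \cite{MS}; see \cite[Lemma 7.7.8 and Theorem 7.7.12]{Ho}). There is an interval $I\subset(0,\infty)$ about $\tau_1$ such that, whenever $\supp\chi$ is small enough,
\begin{equation}\label{stationary}
w(\tau,\omega)=\omega^s\big(b(\tau)e^{i\omega f(\tau)}+O(\omega^{-1})\big)\quad\text{uniformly for }\tau\in I.
\end{equation}
Here $s$ depends only on $\dim M$ and the order of $u$. The functions $b$ and $f$ are smooth, and $\Im f\geq0$. Furthermore $\Im f(\tau)=0$ exactly when there is a real critical point, in which case $f=-\tau t$ and $f'=-t$. Thus the zero set of $f$ is $A\cap I$, and $f'=0$ there. On this set, $b$ is nonzero and equals
$$
b_0(\tau)=\lim_{\omega\to\infty}\omega^{-s}w(\tau,\omega).
$$

Cover $A$ by finitely many such intervals $I_k$. Choose nonnegative $\psi_k\in\mc C_c^\infty(I_k)$ with sum $1$ near $A$, and then fix $\chi$ with sufficiently small support. By \eqref{moments} and \eqref{stationary}, for each polynomial $P$,
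$$
\sum_k\int P\,b_k\,\psi_k\,e^{i\omega f_k}\,d\tau=O\big((1+\omega)^{-1}\big),\qquad\omega>0 .
$$
Multiply by $\omega^{-1/2}e^{-\ep\omega}$ and integrate over $\omega>0$. This gives
\begin{equation}\label{bounded}
\sum_k\int P\,b_k\,\psi_k\,(\ep-if_k)^{-1/2}\,d\tau=O(1)\quad\text{as }\ep\downarrow0 .
\end{equation}
The exponent $-1/2$ has two virtues. First, since $f_k$ vanishes to at least second order on $A$,
$$
M_\ep=\sum_k\int\psi_k\,|\ep-if_k|^{-1/2}\,d\tau\longrightarrow\infty .
$$
Second, the argument of $(\ep-if_k)^{-1/2}$ lies in $[-\frac\pi4,\frac\pi4]$, which prevents cancellation.

Along a sequence $\ep\to0$, the complex measures $M_\ep^{-1}\psi_k(\ep-if_k)^{-1/2}d\tau$ converge weakly to measures $\sigma_k$ supported in $A$. Their sum $\sigma$ satisfies $\Re\sigma(A)\geq2^{-1/2}$. On the other hand, dividing \eqref{bounded} by $M_\ep$ yields $\int Pb_0\,d\sigma=0$ for all polynomials $P$. By the Weierstrass theorem $b_0\sigma=0$. As $b_0$ has no zero on $A$, we get $\sigma=0$, a contradiction.
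\end{proof}

Let $Y$ be as in Theorem~\ref{t:loops}. By Lemma~\ref{l:symbol} and (Z), $Y$ is Zoll with minimal period $2\ell=2\pi/j$ for some integer $j$. The number $\pi$ is not a period: this is clear under (a) or (b), and under (c) it follows from Lemma~\ref{l:maslov}. Hence $j$ is odd and $\Phi_\pi=\Phi_\ell$. This map commutes with negation, so Lemma~\ref{l:exterior} applies to $K$ and to each $u_y$. Under (a) there is no geodesic loop of length $\ell$. Under (b) or (c) there is a point with no geodesic loop of length at most $\ell$. In both cases we show that every geodesic minimizes up to length $\ell$.

\smallskip\noindent\textsc{Case 1: No loop has length $\ell$.}
Let $\delta$ be the minimum of $\dist$ on $\Sigma$, attained at $(x,y)$. Then $0<\delta\leq\ell$. Let $\gamma_v$ be a minimizing geodesic from $y$ to $x$, with midpoint $o$. The function
$$
\phi(x',y')=\dist(x',o)+\dist(o,y')
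$$
is smooth near $(x,y)$. By the triangle inequality, its restriction to $\Sigma\supset\supp K$ is minimal there. Its differential at $(x,y)$ is $(\Phi_\delta(v),-v)$, while the Lagrangian of $K$ is the cone over the set of covectors $(\Phi_\ell(v'),-v')$. Lemma~\ref{l:exterior} gives $\Phi_\delta(v)=\Phi_\ell(v)$. The minimal period of $\gamma_v$ is $2\ell$, so $\delta=\ell$, as required.

\smallskip\noindent\textsc{Case 2: Some point has no loop of length at most $\ell$.}
Let $O$ be the set of such points. It is open, because the lengths of geodesic loops are bounded below. For $y\in O$, let $x$ be a point of $\pi_Y(L_y)$ nearest to $y$, at distance $\delta\in(0,\ell]$. Choose $\gamma_v$ and $o$ as before, and apply Lemma~\ref{l:exterior} to $u_y$ and $\phi=\dist(\cdot,o)$. We find that $\Phi_\delta(v)=\Phi_\ell(v')$ for some $v'\in S_y^*Y$. Then $\gamma_{v'}(\ell-\delta)=y$, and since $y\in O$ this forces $\delta=\ell$.

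So $O$ is precisely the set of points from which all geodesics minimize up to length $\ell$. This set is closed, and hence $O=Y$.

\smallskip
Since the diameter of $Y$ is at most $\ell$, in either case $Y$ is Blaschke. By (B) it is round, and by Lemma~\ref{l:cross} it is the unit sphere.\qed

\begin{thebibliography}{99}

\bibitem{BCLX} G.~Bao, X.~Chen, S.~Lu, and K.~Xiong. Inverse geometric diffraction by a cone. Preprint, arXiv:2608.04675, 2026.

\bibitem{Be} A.~L. Besse. \emph{Manifolds all of whose geodesics are closed}. Springer, 1978.

\bibitem{BPS} E.~Bl{\aa}sten, L.~P\"aiv\"arinta, and J.~Sylvester. Corners always scatter. \emph{Comm. Math. Phys.}, 331:725--753, 2014.

\bibitem{CT} J.~Cheeger and M.~Taylor. On the diffraction of waves by conical singularities. I, II. \emph{Comm. Pure Appl. Math.}, 35:275--331 and 487--529, 1982.

\bibitem{CdV} Y.~Colin de Verdi\`ere. Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques. \emph{Comment. Math. Helv.}, 54:508--522, 1979.

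\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. \emph{Invent. Math.}, 29:39--79, 1975.

\bibitem{EH} J.~Elschner and G.~Hu. Acoustic scattering from corners, edges and circular cones. \emph{Arch. Ration. Mech. Anal.}, 228:653--690, 2018.

\bibitem{FW} G.~A. Ford and J.~Wunsch. The diffractive wave trace on manifolds with conic singularities. \emph{Adv. Math.}, 304:1330--1385, 2017.

\bibitem{GW} J.~Galkowski and J.~Wunsch. On non-diffractive cones. arXiv:1807.05043, 2018.

\bibitem{GG} D.~Gromoll and K.~Grove. On metrics on $S^2$ all of whose geodesics are closed. \emph{Invent. Math.}, 65:175--177, 1981.

\bibitem{Hi} N.~Hingston. Equivariant Morse theory and closed geodesics. \emph{J. Differential Geom.}, 19:85--116, 1984.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I--IV}. Springer, 1983--1985.

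\bibitem{MS} A.~Melin and J.~Sj\"ostrand. Fourier integral operators with complex-valued phase functions. In \emph{Lecture Notes in Math.} 459, pages 120--223. Springer, 1975.

\bibitem{Mi} J.~Milnor. \emph{Morse theory}. Princeton University Press, 1963.

\bibitem{OA} OpenAI. The metric Blaschke theorem. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{RW} M.~Radeschi and B.~Wilking. On the Berger conjecture for manifolds all of whose geodesics are closed. \emph{Invent. Math.}, 210:911--962, 2017.

\bibitem{SSW} K.~Shankar, R.~Spatzier, and B.~Wilking. Spherical rank rigidity and Blaschke manifolds. \emph{Duke Math. J.}, 128:65--81, 2005.

\bibitem{Ta} S.~Tanno. Eigenvalues of the Laplacian of Riemannian manifolds. \emph{T\^ohoku Math. J.}, 25:391--403, 1973.

\bibitem{Ya} C.~T. Yang. Odd-dimensional wiedersehen manifolds are spheres. \emph{J. Differential Geom.}, 15:91--96, 1980.

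\end{thebibliography}

\end{document}
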